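\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Limits of pluri--tangent planes to quartic surfaces,\\
without semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ciliberto and Dedieu on the limits
of tangent, bitangent and tritangent planes to a quartic surface that
degenerates to a tetrahedron or to a Kummer surface. It rests on the implicit
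function theorem, one winding number, and Salmon's degrees $36$, $480$,
$3200$. We also deduce their count of nodal plane quartics through twelve
points on a triangle.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

This note is concerned with the following problem.

\begin{question}
Let a general quartic surface $S_t\subset\P^3$ specialize to a singular
quartic $S_0$. Where do the planes tangent to $S_t$ at $\delta$ points go, for
$\delta=1,2,3$, and with which multiplicities?
\end{question}

The closure of the set of these planes is the Severi variety
$V_\delta(S_t)\subset\check\P^3$, and the question asks for the cycle
$Z_\delta=\lim_{t\to0}V_\delta(S_t)$. Ciliberto and Dedieu \cite{CD} computed
it in two cases. In the statements, $L^\perp$ is the set of planes containing
a linear space $L$, and the number under a sum is its number of terms.

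\begin{theorem}[\cite{CD}]\label{T:tetra}
Consider a degeneration $x_0x_1x_2x_3+tG_t=0$ of general quartics to a
tetrahedron, with $G_0$ general. Its total space has $24$ singular points, all
ordinary double points, four on each edge. Write $p,q,r$ for these points, $v$
for vertices, $e$ for edges and $\Pi$ for faces. Then
\begin{align*}
Z_1&=\sum_{24}p^\perp+3\sum_4v^\perp,\\
Z_2&=\sum_{240}\spn{p,q}^\perp+3\sum_{48}\spn{v,p}^\perp+16\sum_6e^\perp,\\
Z_3&=\sum_{1024}\spn{p,q,r}^\perp+3\sum_{192}\spn{v,p,q}^\perp
     +16\sum_{24}\spn{e,p}^\perp+304\sum_4\Pi^\perp .
\end{align*}
The first two sums in $Z_2$ (resp.\ $Z_3$) run over the lines (resp.\ planes)
of the given form that contain no edge. The third sum in $Z_3$ runs over the
planes $\spn{e,p}$ that are not faces.
\end{theorem}

\begin{theorem}[\cite{CD}]\label{T:kummer}
Consider a degeneration of general quartics to a general Kummer surface $S_0$.
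Write $p,q,r$ for the nodes of $S_0$, $\Pi$ for its tropes (the planes
touching it along a conic), and $\check S_0$ for the dual Kummer surface. Then
\[
Z_1=\check S_0+2\sum_{16}p^\perp,\qquad
Z_2=4\sum_{120}\spn{p,q}^\perp,\qquad
Z_3=8\sum_{240}\spn{p,q,r}^\perp+80\sum_{16}\Pi^\perp,
\]
where $\spn{p,q,r}$ runs over the planes through exactly three nodes.
\end{theorem}

Their proof of Theorem~\ref{T:tetra} is intertwined with that of a third
result.

\begin{theorem}[\cite{CD}]\label{T:triangle}
Let $\mathcal V$ be the linear system of plane quartics through the twelve
points where a general quartic meets a triangle. Then $\dim\mathcal V=3$. For
$\delta=1,2,3$, the closure $\mathcal V_\delta$ of the set of its irreducible
$\delta$--nodal members has codimension $\delta$, and degree $21$, $132$,
$304$ respectively.
\end{theorem}

The method of \cite{CD}, also presented in \cite[Lecture~I]{Rome}, builds on
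the work of Caporaso--Harris \cite{CH} and Ran \cite{Ran}. One constructs a
semistable model, finds curves on its central fibre that deform to nodal
curves, and counts them. Salmon's classical degrees $36$, $480$, $3200$ then
show that nothing has been missed. For the tetrahedron this takes a base
change of degree $6$, a central fibre with $74$ components, a limit linear
system with $15$ components, the deformation theory of tacnodes, and a second
degeneration to reach the number $304$.

\medskip
We argue in the opposite order: we first bound the \emph{support} of
$Z_\delta$, working in $\P^3$ throughout. For the tetrahedron there are two
observations.

\begin{itemize}
\item If a plane contains no edge, each singular point of its section attracts
at most one point of tangency. The implicit function theorem gives the
multiplicities $1$ and $3$, and these multiply.
\item If a plane contains an edge and is not a face, the edge attracts at most
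two nodes. Otherwise a nowhere vanishing function on a disc would have non-zero
winding number on the boundary (Lemma~\ref{l:edge}).
\end{itemize}

\noindent
By symmetry, only one unknown multiplicity then remains in $Z_2$ and one in
$Z_3$, and Salmon's degrees give $16$ and $304$. The Kummer case is similar
and shorter. Theorem~\ref{T:triangle} comes last: its three numbers are the
multiplicities of $Z_1,Z_2,Z_3$ at a face.

Salmon's degrees are our only enumerative input, and no result proved in
\cite{CD} is used. The generality required of $G_0$ and of the Kummer surface
is explicit (\S\ref{s:marked}, \S\ref{s:kummer}). We do not recover the finer
description of the limits inside the relative Hilbert scheme that the models
of \cite{CD} provide.

\medskip
Some of the ingredients are well known. The multiplicity $2$ of a node in the
class of a surface is classical, and limits of dual varieties (the case
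$\delta=1$) are studied more generally in \cite{Zhang,BB}. The principle that
contributions of distinct singular points multiply is also at work in
\cite{CH,CD}. As reported in \cite{CD}, Brugall\'e and Mikhalkin found the
numbers in Theorems~\ref{T:tetra} and~\ref{T:triangle} tropically; for
$21$, $132$, $304$ from the viewpoint of floor diagrams, see \cite{floor}.

\medskip
Classical material is gathered in \S\S\ref{S:conv}--\ref{S:aux}, and two
general tools in \S\ref{S:limits}. Theorems~\ref{T:tetra}, \ref{T:kummer}
and~\ref{T:triangle} are proved in \S\S\ref{S:tetra}, \ref{S:kummer}
and~\ref{S:triangle}.

\section{Conventions}\label{S:conv}

The ground field is $\C$, and $\delta\in\{1,2,3\}$. Neighbourhoods are
Euclidean, and are shrunk whenever necessary. The plane $\sum a_ix_i=0$ is
called $H_a$. A curve is \emph{$\delta$--nodal} if it is integral and its
singularities are exactly $\delta$ nodes. For a quartic surface $X$, we let
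$V^\circ_\delta(X)\subset\check\P^3$ be the set of planes with
$\delta$--nodal section, and $V_\delta(X)$ its closure.

We use two standard facts about limits.

\begin{itemize}
\item \emph{Continuity of intersections} \cite[\S12]{Chirka}. If $Y_t,Y'_t$
are analytic families of effective cycles on a complex manifold, and
$Y_0,Y'_0$ meet in the expected dimension, then $Y_t\cdot Y'_t$ tends to
$Y_0\cdot Y'_0$.
\item \emph{Semicontinuity of the genus} \cite[\S II.2.6]{GLS}. If a singular
point of an integral plane curve is the limit of $k$ nodes of neighbouring
curves, then it lowers the geometric genus by at least $k$.
\end{itemize}

\section{Auxiliary results}\label{S:aux}

Let $F_\lambda$ be a quartic form depending holomorphically on parameters
$\lambda$, let $H$ be a plane, and let $p$ be a node of the curve
$H\cap\{F_0=0\}$. Take affine coordinates centred at $p$ with $H=\{z=0\}$, and
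write the nearby planes $H_a$ as $z=\alpha+\beta x+\gamma y$. By the implicit
function theorem, $F_\lambda(x,y,\alpha+\beta x+\gamma y)$ has a unique
critical point $q(a,\lambda)\in H_a$ near $p$, and it depends holomorphically
on $(a,\lambda)$. Let $c(a,\lambda)$ be the \emph{critical value}.

\begin{lemma}\label{l:morse}
The curve $H_a\cap\{F_\lambda=0\}$ has at most one singular point near $p$,
and has one exactly when $c(a,\lambda)=0$. Moreover
\begin{equation}\label{eq:dc}
dc=\partial_zF\cdot(d\alpha+x\,d\beta+y\,d\gamma)+\partial_\lambda F\cdot d\lambda,
\end{equation}
with coefficients evaluated at $q(a,\lambda)$. If $\{F_\lambda=0\}$ is smooth,
then $c(\cdot,\lambda)$ is a reduced equation of a smooth surface, whose
tangent plane at $a$ is $q(a,\lambda)^\perp$.
\end{lemma}

\begin{proof}
A singular point is a critical point with value $0$, and \eqref{eq:dc} is the
chain rule at a critical point. If $c$ and $\partial_zF$ both vanish there,
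then so do $\partial_xF$ and $\partial_yF$, and $\{F_\lambda=0\}$ is singular.
The last assertion therefore follows from \eqref{eq:dc}.
\end{proof}

We call this smooth surface the \emph{branch} of the dual surface attached to
the node.

\begin{proposition}\label{p:general}
There is a dense Zariski open set $\U\subset|\O_{\P^3}(4)|$ of smooth quartics
$X$ with the following properties.
\begin{enumerate}
\item[\rm(i)] All plane sections of $X$ are integral. Those of geometric genus
at most $3-\delta$ that are not $\delta$--nodal form a family of dimension
less than $3-\delta$ (empty if $\delta=3$).
\item[\rm(ii)] Near a point of $V^\circ_\delta(X)$, the variety $V_\delta(X)$
is the transverse intersection of the branches attached to the $\delta$ nodes.
\item[\rm(iii)] {\rm(Salmon)} The degree of $V_\delta(X)$ is $36$, $480$,
$3200$ for $\delta=1,2,3$.
\end{enumerate}
\end{proposition}

\begin{proof}
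A general quartic contains no line and no conic, so its plane sections are
integral. By a theorem of Zariski \cite{Zariski}, integral plane quartics of
geometric genus $g$ depend on at most $11+g$ parameters, and the non-nodal ones
on fewer. The curves excluded in (i) thus have codimension more than $\delta$
in $|\O_{\P^2}(4)|$. Restriction of quartic forms to a plane is surjective, so
(i) follows by counting pairs $(X,H)$. Part (ii) follows from
Lemma~\ref{l:morse}, since the nodes of an integral quartic are linearly
independent. For (iii) see \cite{Salmon,Vainsencher}, or the account in
\cite{formulae}.
\end{proof}

\section{Limit Severi varieties}\label{S:limits}

\subsection{Setting}

Shrink $\U$ so that $X\mapsto V_\delta(X)$ is a morphism from $\U$ to the Chow
variety of $\check\P^3$. A \emph{degeneration of general quartics} is a
holomorphic map $t\mapsto S_t$ from a disc $\Delta$ to $|\O_{\P^3}(4)|$ such
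that $S_t\in\U$ for $t\ne0$. An example is the pencil spanned by $S_0$ and a
general quartic, near $S_0$. We let $Z_\delta$ be the limit of $V_\delta(S_t)$
in the Chow variety. It is the cycle of the flat limit, called the crude limit
Severi variety in \cite{CD}. It is effective, of degree $36$, $480$ or $3200$.

\subsection{A product formula}

Fix a degeneration and a plane $H\not\subset S_0$. As $(H_a,t)$ tends to
$(H,0)$, the singular points of $H_a\cap S_t$ can accumulate only at singular
points of $H\cap S_0$.

\begin{definition}
An isolated singular point $p$ of $H\cap S_0$ has \emph{weight} $m\geqslant0$
if there is a holomorphic function $h(a,t)$ near $(H,0)$ such that:
\begin{enumerate}
\item[\rm(i)] for $t\ne0$, the curve $H_a\cap S_t$ has at most one singular
point near $p$, and $h(\cdot,t)$ is a reduced equation of the set $D_{p,t}$ of
planes for which it has one;
\item[\rm(ii)] the divisor of $h(\cdot,0)$ is $m\,p^\perp$.
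\end{enumerate}
\end{definition}

\begin{proposition}\label{p:product}
Assume that every singular point $p$ of $H\cap S_0$ has a weight $m_p$, and
that the points of positive weight are linearly independent. Then, near $H$,
\[
Z_\delta=\sum_J\Bigl(\prod_{p\in J}m_p\Bigr)\spn J^\perp,
\]
where $J$ runs over the sets of $\delta$ points of positive weight.
\end{proposition}

\begin{proof}
Let $t\neq0$. If $m_p=0$ then $D_{p,t}$ is empty. Each component of
$\bigcap_{p\in J}D_{p,t}$ has dimension at least $3-\delta$, and parametrizes
curves with at least $\delta$ singular points. By
Proposition~\ref{p:general}, its general point lies in $V^\circ_\delta(S_t)$,
and the intersection is transverse there. Conversely, a point of
$V^\circ_\delta(S_t)$ near $H$ lies in exactly one such intersection. Hence
$V_\delta(S_t)=\sum_J\prod_{p\in J}D_{p,t}$ as cycles near $H$. Now $D_{p,t}$
tends to $m_p\,p^\perp$, and these planes meet properly, so we conclude by
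continuity of intersections.
\end{proof}

\subsection{Independence of the degeneration}

The next lemma will allow us to use the symmetries of $S_0$.

\begin{lemma}\label{l:ZMT}
Let $M$ be a smooth irreducible variety, with a morphism to $|\O_{\P^3}(4)|$
whose image meets $\U$, and let $o\in M$. Assume that the degenerations given
by arcs in $M$ centred at $o$ yield only finitely many cycles $Z_\delta$. Then
the rational map $V_\delta$ from $M$ to the Chow variety is regular at $o$.
\end{lemma}

\begin{proof}
The closure $\Gamma$ of its graph is projective and birational over $M$. Every
point of $\Gamma$ is the centre of an arc whose other points lie over $\U$. So
the fibre of $\Gamma$ over $o$ is finite, and by Zariski's Main Theorem
$\Gamma\to M$ is an isomorphism over a neighbourhood of $o$.
\end{proof}

\section{Degeneration to a tetrahedron}\label{S:tetra}

Let $P=x_0x_1x_2x_3$, and let $v_i$ be the vertex opposite to the face
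$x_i=0$. In order to apply Lemma~\ref{l:ZMT}, we treat all degenerations
\begin{equation}\label{eq:family}
S_t=\{P+s(t)G_t=0\},\qquad s(0)=0,\quad G_0\in\Omega,
\end{equation}
where $\Omega$ is the open set defined below. Theorem~\ref{T:tetra} is the
case $s(t)=t$.

\subsection{Marked points}\label{s:marked}

Let $\Omega$ be the set of quartic forms $G$ that vanish at no vertex, have
four distinct zeros on each edge, and satisfy the following condition. For
every cycle $v_{i_1},\dots,v_{i_n},v_{i_{n+1}}=v_{i_1}$ of length $n=3$ or $4$,
and all zeros $p_k\in\spn{v_{i_k},v_{i_{k+1}}}$ of $G$,
\begin{equation}\label{eq:menelaus}
\prod_{k=1}^n\Bigl(-\frac{x_{i_k}}{x_{i_{k+1}}}\Bigr)(p_k)\ne1 .
\end{equation}
This set is Zariski open, and invariant under permutations of the coordinates.
It is non-empty, because varying the coefficient of $x_i^2x_j^2$ moves all the
zeros on $\spn{v_i,v_j}$ and fixes those on the other edges.

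The $24$ zeros of $G_0$ on the edges are the \emph{double points}. When
$s(t)=t$ they are the singular points of the total space, which has local
equation $xy+tz=0$ there. The \emph{marked points} are the double points and
the vertices. A set of marked points is \emph{free} if it lies in a plane
containing no edge.

\begin{lemma}\label{l:free}
Free sets are linearly independent, and contain at most one vertex. There are
$240$ free pairs without a vertex and $48$ with one. There are $1024$ free
triples without a vertex and $192$ with one.
\end{lemma}

\begin{proof}
Let $H_a$ contain no edge, i.e., let at most one $a_i$ vanish. It meets each
edge once. If it contains a double point $p\in\spn{v_i,v_j}$, then
$a_ia_j\ne0$ and $a_j/a_i=-(x_i/x_j)(p)$. By \eqref{eq:menelaus}, the edges
carrying the double points of $H_a$ form a forest, and this forest avoids the
vertex on $H_a$, if there is one. Independence follows by removing leaves one
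at a time.

Conversely, choose one double point on each edge of a forest, and possibly one
vertex off these edges. Solving the above equations for $a$ shows that this
set is free. The four numbers are thus $15\cdot4^2$, $4\cdot3\cdot4$,
$16\cdot4^3$ and $4\cdot3\cdot4^2$.
\end{proof}

In particular, distinct free sets have distinct spans.

\subsection{Three local lemmas}\label{s:local}

Let $H$ be a plane other than a face. The singular locus of $H\cap\{P=0\}$ is
the intersection of $H$ with the edges. We study the curves
\[
C=H_a\cap\{P+sG=0\},\qquad (H_a,s,G)\text{ near }(H,0,G_0),\quad s\ne0.
\]
In view of \S\ref{S:triangle}, the statements about $C$ only assume that $G_0$
does not vanish at the vertices lying on $H$. The statements about weights
refer to a degeneration \eqref{eq:family}.

\begin{lemma}\label{l:node}
Suppose $H$ meets an edge $e$ in a single point $p$, which is not a vertex.
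Then $C$ has at most one singular point near $p$, and none if $G_0(p)\ne0$.
The weight of $p$ is $1$ if $p$ is a double point, and $0$ otherwise.
\end{lemma}

\begin{proof}
The point $p$ is a node of $H\cap\{P=0\}$, so Lemma~\ref{l:morse} applies. For
$s=0$ the critical point is $q(a)=H_a\cap e$, and $c=0$. Hence $h=c/s$ is
holomorphic, and by \eqref{eq:dc} it equals $G(q(a))$ for $s=0$. As
$a\mapsto q(a)$ is a submersion to $e$, with fibre $p^\perp$ over $p$, the
lemma follows.
\end{proof}

\begin{lemma}\label{l:vertex}
Suppose $H$ contains exactly one vertex $v$. Then $C$ has at most one singular
point near $v$. The weight of $v$ is $3$.
\end{lemma}

\begin{proof}
Say $v=v_0$, and set $x_0=1$ and $a_3=1$. Then $a_1,a_2$ are units, and $a_0$
is an equation of $v^\perp$. Near $v$ the surface is $x_1x_2x_3/G=-s$. By
logarithmic differentiation, a point $x$ of this surface near $v$ is a
singular point of $C$ if and only if, for some $\mu$,
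\[
a_ix_i=\mu\Bigl(1-\frac{x_i\,\partial_iG}{G}\Bigr)\quad(i=1,2,3),
\qquad a_1x_1+a_2x_2+a_3x_3=-a_0 .
\]
Such a $\mu$ is small with $x$. The linear part of this system in $(x,\mu)$
consists of the forms $a_ix_i-\mu$ and $\sum a_ix_i$, which are independent.
So there is a unique small solution, holomorphic in $(a,G)$. It vanishes for
$a_0=0$, and satisfies $x_i=-a_0/(3a_i)+O(a_0^2)$.

At this solution $x_1x_2x_3/G=u\,a_0^3$, with $u$ a unit. It therefore lies on
the surface exactly when $h=u\,a_0^3+s$ vanishes. This equation is reduced for
$s\ne0$, since $\partial h/\partial a_0$ is $a_0^2$ times a unit. For $s=0$
its divisor is $3v^\perp$.
\end{proof}

\begin{lemma}\label{l:edge}
Suppose $H$ contains an edge $e$, and let $p$ be the point where $H$ meets the
opposite edge. If $C$ is $3$--nodal, then one of its nodes is near $p$.
\end{lemma}

\begin{proof}
Name the coordinates $x,y,z,w$, and scale them, so that $e=\{z=w=0\}$ and
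$H=\{w=z\}$. Eliminating $w$ on $H_a$, we write $C$ as
\[
xyz\,\ell+sg=0,
\]
where the linear form $\ell$ is close to $z$, and the quartic $g$ is close to
$g_0=G_0|_H$. In the chart $z=1$, the point $p$ is the origin and $e$ is the
line at infinity. The points at infinity of the two axes are the vertices on
$e$, so $g_0$ has degree exactly $4$ on each axis. Fix a closed ball
$K=\{|x|^2+|y|^2\leqslant R^2\}$ whose interior contains all zeros of $g_0$ on
the axes. The same then holds for $g$, points at infinity included.

Suppose $C$ is $3$--nodal with no node near $p$. Then $C\cap K$ is a smooth
small deformation of $\{xy=0\}\cap K$, hence an annulus. One of its boundary
circles, $\gamma$, is close to $\{|x|=R,\ y=0\}$. The normalization of $C$ is a
sphere, so $\gamma$ bounds in it a closed disc lying outside the interior of
$K$. At a point of $C$ with $xy=0$ we have $g=0$, so such a point is interior
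to $K$. Thus $x/y$ has no zero and no pole on the disc, and its winding number
along $\gamma$ is $0$.

On the other hand, $x/y=-x^2\ell/(sg)$ on $\gamma$. The functions $x$, $\ell$,
$g$ have winding numbers $1$, $0$, $4$ along $\gamma$, so $x/y$ has winding
number $-2$, a contradiction.
\end{proof}

\subsection{The limit Severi varieties}

We now prove the formulae of Theorem~\ref{T:tetra} for every degeneration
\eqref{eq:family}. Set
\[
R_\delta=\sum_{J\text{ free},\ |J|=\delta}m_J\,\spn J^\perp,
\]
where $m_J=3$ if $J$ contains a vertex, and $m_J=1$ otherwise. This cycle
consists of the first two sums in each formula. It depends only on
$G_0\in\Omega$, and does so continuously. Lemmas~\ref{l:free}--\ref{l:vertex}
show that Proposition~\ref{p:product} applies at every plane containing no
edge. Hence
\begin{equation}\label{eq:off}
Z_\delta=R_\delta\quad\text{off the six lines }e^\perp .
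\end{equation}
Since $Z_1$ is a divisor, this proves Theorem~\ref{T:tetra} for $\delta=1$.

\begin{proposition}[Theorem~\ref{T:tetra} for $\delta=2$]\label{p:two}
One has $Z_2=R_2+16\sum e^\perp$.
\end{proposition}

\begin{proof}
By \eqref{eq:off}, $Z_2=R_2+\sum m_e\,e^\perp$ with integers
$m_e\geqslant0$, and
\[
\textstyle\sum m_e=480-240-3\cdot48=96 .
\]
For given $G_0$ this leaves finitely many possibilities. By
Lemma~\ref{l:ZMT}, the rational map $(s,G)\mapsto V_2(\{P+sG=0\})$ on
$\C\times\Omega$ is regular along $\{0\}\times\Omega$. So $Z_2$ is a
continuous function of $G_0$ alone, and each $m_e$ is constant on the connected
set $\Omega$. Permutations of the coordinates preserve $\Omega$ and act
transitively on the edges. Hence all $m_e$ are equal to $96/6=16$.
\end{proof}

\begin{proposition}[Theorem~\ref{T:tetra} for $\delta=3$]
One has $Z_3=R_3+16\sum\spn{e,p}^\perp+304\sum\Pi^\perp$, where $p$ runs over
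the double points on the edge opposite to $e$.
\end{proposition}

\begin{proof}
Let $H$ be a plane through an edge $e$, not a face, meeting the opposite edge
at $p$. If $p$ is not a double point, then $H$ is not in $Z_3$, by
Lemmas~\ref{l:node} and~\ref{l:edge}.

Let $p$ be a double point. Take a small neighbourhood $U$ of $e$, whose closure
contains no marked point off $e$. We work in a small ball $B$ around $H$, whose
planes contain no edge other than $e$. On $2$--nodal sections, the number of
nodes in $U$ is locally constant, and by Lemma~\ref{l:node} it is $2$ or $1$.
Accordingly the family $V_2(S_t)|_B$ splits into two analytic families of
cycles,
\[
V_2(S_t)|_B=Y_t+Y'_t ,
\]
where $Y_t$ corresponds to two nodes in $U$, and $Y'_t\subset D_{p,t}$.

We claim that $Y_0=16\,e^\perp$. A plane of $B$ not containing $e$ contains at
most one marked point of $\overline U$. By Lemmas~\ref{l:node}
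and~\ref{l:vertex} applied at that plane, nearby sections have at most one
singular point in $U$. So $Y_0$ is supported on $e^\perp$. The cycle $Y'_0$ is
supported in $p^\perp$, which does not contain $e^\perp$. The claim now follows
from Proposition~\ref{p:two}.

Let $t\ne0$. A plane in $Y_t\cap D_{p,t}$ cuts out a rational curve, by
semicontinuity of the genus. This curve is $3$--nodal by
Proposition~\ref{p:general}(i). Conversely, a $3$--nodal section by a plane of
$B$ has one node near $p$ and two in $U$, by Lemmas~\ref{l:node}
and~\ref{l:edge}. By Proposition~\ref{p:general}(ii), its plane is a transverse
intersection point of $Y_t$ and $D_{p,t}$. Thus
$V_3(S_t)|_B=Y_t\cdot D_{p,t}$, and in the limit
\[
Z_3|_B=16\,e^\perp\cdot p^\perp=16\,\spn{e,p}^\perp .
\]

Together with \eqref{eq:off}, this determines $Z_3$ away from the four faces.
Their multiplicities add up to
\[
3200-1024-3\cdot192-16\cdot24=1216 .
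\]
They are equal by the argument of Proposition~\ref{p:two}, so each is $304$.
\end{proof}

\section{Degeneration to a Kummer surface}\label{S:kummer}

\subsection{Plane sections of a Kummer surface}\label{s:kummer}

Let $A$ be the Jacobian of a curve of genus $2$, let $\Theta$ be a symmetric
theta divisor, and put $\Theta_b=\Theta+b$ for $b\in A$. The Kummer surface
$S_0\cong A/{\pm1}$ is the image of the map $\pi:A\to\P^3$ given by
$|2\Theta|$. We need the following classical facts (see
\cite[Chap.~10]{BL}, \cite[\S10.3]{Dolgachev}).

\begin{enumerate}
\item[(a)] The surface $S_0$ has $16$ nodes and $16$ tropes. A trope contains
exactly six nodes, which lie on a smooth conic. Any two nodes lie on a trope;
hence no three are collinear.
\item[(b)] Translations by points of order $2$ induce projective automorphisms
of $S_0$, which permute the tropes transitively.
\item[(c)] The dual surface $\check S_0$ is a Kummer quartic. It consists of
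the planes that pull back to a divisor $\Theta_b+\Theta_{-b}$, and the tropes
are those with $2b=0$.
\end{enumerate}

\begin{lemma}\label{l:genus2}
If $H\in\check S_0$ is not a trope, then $H\cap S_0$ is integral of geometric
genus $2$. In particular $H$ contains at most one node of $S_0$.
\end{lemma}

\begin{proof}
If $2b\ne0$, then $-\Theta_b=\Theta_{-b}\ne\Theta_b$. So $\pi$ maps the genus
$2$ curve $\Theta_b$ birationally onto a curve of degree $2\Theta^2=4$, which
is the whole plane section.
\end{proof}

The generality we require is that \emph{only the tropes contain four nodes}.
This condition is open, and it holds when $\Theta$ generates the
N\'eron--Severi group of $A$. Indeed, a plane section with four singular points
is not integral. Its pull-back is then the sum of two translates of $\Theta$,
necessarily opposite, and the plane is a trope by Lemma~\ref{l:genus2}. Under
this condition, $\binom{16}3-16\binom63=240$ planes contain exactly three
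nodes.

\subsection{The limit Severi varieties}

Consider any degeneration of general quartics to $S_0$.

\begin{lemma}\label{l:weight2}
If $H\notin\check S_0$, then the singular points of $H\cap S_0$ are the nodes
of $S_0$ lying on $H$, and each has weight $2$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $p\in H$ be a node of $S_0$. The planes
tangent to the tangent cone at $p$ are limits of tangent planes to $S_0$, so
$H$ is not one of them. In suitable affine coordinates at $p$ we thus have
$H=\{z=0\}$, and $S_0$ has equation $xy+z^2+(\text{higher order terms})=0$.

Apply Lemma~\ref{l:morse} with $\lambda=t$, and take $h=c$. For $t=\alpha=0$
the critical point is $p$, so $c$ and $\partial c/\partial\alpha$ vanish, by
\eqref{eq:dc}. For $t=\beta=\gamma=0$ we have $c=\alpha^2+O(\alpha^3)$. Hence
$c(\cdot,0)$ is $\alpha^2$ times a unit, and its divisor is $2p^\perp$.
\end{proof}

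\begin{proof}[Proof of Theorem~\ref{T:kummer}]
Let $R_\delta=2^\delta\sum\spn J^\perp$, where $J$ runs over the sets of
$\delta$ nodes whose span is not a trope. Its degree is $32$, $480$, $1920$ for
$\delta=1,2,3$. None of its components lies in $\check S_0$, by (c) and
Lemma~\ref{l:genus2}. By Lemma~\ref{l:weight2} and
Proposition~\ref{p:product}, the cycle $Z_\delta-R_\delta$ is effective and
supported on $\check S_0$.

For $\delta=1$ it has degree $4$, so it is $\check S_0$. For $\delta=2$ it has
degree $0$, so it vanishes. For $\delta=3$ it has degree $1280$, and it is
supported on the tropes, by Lemma~\ref{l:genus2} and semicontinuity of the
genus.

There are thus finitely many possibilities for $Z_3$. By Lemma~\ref{l:ZMT},
the rational map $V_3$ on $|\O_{\P^3}(4)|$ is regular at $S_0$. This map is
equivariant under projectivities, so by (b) all tropes have the same
multiplicity, namely $1280/16=80$.
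\end{proof}

\section{Plane quartics through twelve points on a triangle}\label{S:triangle}

We deduce Theorem~\ref{T:triangle} from Theorem~\ref{T:tetra} by magnifying
$\check\P^3$ at a face. Let $S_t=\{P+tG=0\}$, and put $g=G(0,x_1,x_2,x_3)$. Let
$E\cong\C^3$ be the space of linear forms $\ell(x_1,x_2,x_3)$. We view it as
the chart of $\check\P^3$ formed by the planes $x_0=\ell$, so that its origin
is the face $x_0=0$. Let $\Lambda\subset E$ be a vector subspace of dimension
$\delta$. We take the pair $(G,\Lambda)$ general.

By Theorem~\ref{T:tetra}, the multiplicity $n_\delta$ of $Z_\delta$ at the
origin is
\[
n_1=12+3\cdot3=21,\qquad n_2=48+3\cdot12+16\cdot3=132,\qquad n_3=304 .
\]
So exactly $n_\delta$ points of $V_\delta(S_t)\cdot\Lambda$, counted with
multiplicity, tend to the origin with $t$.

\begin{lemma}\label{l:scale}
These points are $O(|t|)$.
\end{lemma}

\begin{proof}
Otherwise there are $t_k\to0$ and points
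$\varepsilon_ku_k\in V_\delta(S_{t_k})\cap\Lambda$, with $\varepsilon_k\to0$,
$u_k\to u\ne0$ and $s_k=t_k/\varepsilon_k\to0$. Substitute $\varepsilon_kx_0$
for $x_0$. The surfaces become $P+s_kG_k=0$ with $G_k\to g$, and the planes
tend to $H=\{x_0=u\}$. After a small perturbation, these planes have
$\delta$--nodal sections.

The plane $H$ is not a face and does not contain $v_0$, so \S\ref{s:local}
applies with $G_0=g$. Apart from $v_0$, the zeros of $g$ on the edges are the
twelve double points in the face $x_0=0$. If $H$ contains no edge, then
Lemmas~\ref{l:node} and~\ref{l:vertex} show that the line $\{x_0=u=0\}$
contains $\delta$ marked points, and $\delta\leqslant2$ by
Lemma~\ref{l:free}. If $H$ contains an edge, then this line is that edge, and
$\delta\leqslant2$ by Lemmas~\ref{l:node} and~\ref{l:edge}.

In both cases $\delta\leqslant2$, and the line passes through $\delta$ marked
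points. Such lines form a subset of codimension $\delta$ in $\P E$. The general
subspace $\P\Lambda$, of dimension $\delta-1$, avoids it. This contradicts
$u\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:triangle}]
The section of $S_t$ by the plane $x_0=t\ell$ has equation
\[
\psi_t(\ell)=\ell\,x_1x_2x_3+G(t\ell,x_1,x_2,x_3).
\]
By Noether's $AF+BG$ theorem, the system $\mathcal V$ of quartics through
$\{g=x_1x_2x_3=0\}$ is the projective completion of the affine space
$\psi_0(E)=g+E\,x_1x_2x_3$. So it has dimension $3$, and its members at
infinity are reducible.

In the space of ternary quartic forms, the $\delta$--nodal ones form a smooth
locally closed subset $N$ of codimension $\delta$. Since $g$ is general,
$\psi_0(E)$ and $\psi_0(\Lambda)$ are general translates of vector subspaces.
Hence $\mathcal V_\delta$ has codimension $\delta$, and $\psi_0(\Lambda)$ meets
$\overline N$ transversely at finitely many points, all in $N$. Adding to $g$
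an element of $E\,x_1x_2x_3$ does not change $\mathcal V$, so $\psi_0(\Lambda)$
is a general affine subspace of $\psi_0(E)$. The number of these points is
therefore $\deg\mathcal V_\delta$.

By transversality, each of them deforms to a unique $\ell\in\Lambda$ with
$\psi_t(\ell)\in N$, and $t\ell$ is a simple point of
$V_\delta(S_t)\cdot\Lambda$. By Lemma~\ref{l:scale}, every point of
$V_\delta(S_t)\cdot\Lambda$ tending to the origin arises in this way. Thus
$\deg\mathcal V_\delta=n_\delta$.
\end{proof}

\end{document}
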